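\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde{\mathrm O}^+}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The Kodaira dimension of the moduli of K3 surfaces\\
in some borderline degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli space of polarised K3 surfaces of degree $2d$ is known to be
of general type for $d>61$ and for seven smaller values of $d$. For
eleven further values it is known to carry a canonical form. We study
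six of these. We prove that the Kodaira dimension is at least $1$ for
$d=48$, $55$, $56$, $59$ and at least $2$ for $d=61$, so that it is
positive for every $d\ge 54$. We also prove that for $d=53$ the moduli
space is not of general type.
\end{abstract}

\section{Introduction}

To an even lattice $L$ of signature $(2,n)$ one attaches the hermitian
domain $\cD_L$, which is a connected component of
\[
\{[Z]\in\PP(L\otimes\CC)\mid (Z,Z)=0,\ (Z,\overline Z)>0\}.
\]
Let $\tO(L)$ be the group of isometries of $L$ that preserve $\cD_L$ and
act trivially on $L^\vee/L$. For
\[
L_{2d}=2U\oplus 2E_8(-1)\oplus\langle -2d\rangle ,
\]
where $U$ is the hyperbolic plane, the quotient
$\cF_{2d}=\tO(L_{2d})\backslash\cD_{L_{2d}}$ is the moduli space of
polarised K3 surfaces of degree $2d$. It has dimension $19$. We are
concerned with its Kodaira dimension $\kappa(\cF_{2d})$.

For a number of small $d$ the space $\cF_{2d}$ is unirational, by work
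of Mukai and others. A recent addition is $d=20$, due to Meng \cite{Me}.
Peterson \cite{P} proved that $\kappa(\cF_{2d})=-\infty$ for all
$d\le15$.

Lower bounds come from modular forms. Kondo \cite{Ko} obtained canonical
forms on some of the spaces $\cF_{2d}$ from the Borcherds form
$\Phi_{12}$. Gritsenko, Hulek and Sankaran \cite{GHS} proved that
$\cF_{2d}$ is of general type for $d>61$ and for $d=46$, $50$, $54$,
$57$, $58$, $60$, and Peterson and Sankaran \cite{PS} added $d=52$. For
\[
d=40,\ 42,\ 43,\ 48,\ 49,\ 51,\ 53,\ 55,\ 56,\ 59,\ 61
\]
the main theorem of \cite{GHS} says only that $\kappa(\cF_{2d})\ge0$.
For seven of these values, not including $53$, Peterson \cite{P} has a
conditional result excluding general type, which depends on an
assumption about the effective divisors. We prove the following.

\begin{introthm}\label{main}
\textup{(i)} We have $\kappa(\cF_{2d})\ge1$ for $d=48$, $55$, $56$ and
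$59$, and $\kappa(\cF_{2d})\ge 2$ for $d=61$. Consequently $\cF_{2d}$
has positive Kodaira dimension for every $d\ge54$.

\textup{(ii)} For $d=53$ the space $\cF_{2d}$ is not of general type.
Thus $0\le\kappa(\cF_{106})\le18$.
\end{introthm}

The value $53$ lies between two values, $52$ and $54$, for which the
moduli space is of general type. We do not determine the Kodaira
dimension exactly in any of the six cases. In particular we do not
decide whether $\cF_{122}$ is of general type.

Part (ii) needs a lower bound for the weight of an arbitrary modular
form vanishing on the $(-2)$-divisors. It comes from the following
general result, of which Theorem~\ref{valence} is a sharper form. For a
finite simple graph $G$ let $M_G$ be the lattice with the vertices $r_i$
as basis, where $r_i^2=-2$, and $(r_i,r_j)$ is $1$ for adjacent vertices
and $0$ for distinct non-adjacent ones.

\begin{introthm}\label{graphintro}
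Let $G$ have $n$ vertices, all of valency at least $3$, and $n+11$
edges. Suppose that $M_G$ has signature $(1,n-1)$. If a non-zero modular
form of weight $k$ for $\tO(U\oplus M_G)$ vanishes to order at least $m$
on every $(-2)$-divisor, then $k\ge(n+2)m$.
\end{introthm}

The paper is organised as follows. Section~\ref{forms} collects the
facts about modular forms that we use. In Section~\ref{pullbacks} we
treat $d=48$, $55$, $56$ and $61$ by comparing the divisors of different
quasi-pullbacks of $\Phi_{12}$. This is a short step from \cite{GHS}.
For $d=59$ we have only one such form of weight $19$. In
Section~\ref{fiftynine} we show that its divisor has a component which
is not uniruled, and obtain a second pluricanonical form from the
extension theorem of Demailly, Hacon and P\u aun.

In Section~\ref{curve} we prove Theorem~\ref{graphintro} by expanding a
modular form along the modular curve $X_0(11)$. In
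Section~\ref{fiftythree} we apply this to a graph with $17$ vertices and
deduce Theorem~\ref{main}(ii).

\section{Modular forms and pluricanonical forms}\label{forms}

Let $L$ be even of signature $(2,n)$ with $n\ge3$. A modular form of
weight $k$ and character $\chi$ for $\Gamma<\tO(L)$ is a holomorphic
function $F$ on the affine cone over $\cD_L$, homogeneous of degree
$-k$, with $F(gZ)=\chi(g)F(Z)$ for $g\in\Gamma$. The character is
trivial unless we name one. We use Freitag's criterion \cite{F} in the
form given in \cite{GHS}: if $\Gamma$ has finite index and $F$ is a cusp
form of weight $n$ and character $\det$, then $F\,dZ$ defines a
canonical form on any smooth projective model of
$\Gamma\backslash\cD_L$. Here $dZ$ is the holomorphic volume element.

For $b\in L\otimes\QQ$ with $b^2<0$ we write $\cD_b$ for the hyperplane
$(b,Z)=0$ in $\cD_L$, and $\ord_bF$ for the order of $F$ along it. A
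root is a vector $r\in L$ with $r^2=-2$, and $\cD_r$ is then a
$(-2)$-divisor. The reflection $\sigma_r$ belongs to $\tO(L)$.

\begin{lemma}\label{criterion}
If $\cF_{2d}$ is of general type then, for some $m>0$, there is a
non-zero modular form for $\tO(L_{2d})$ of weight less than $19m$
vanishing to order at least $m$ on every $(-2)$-divisor.
\end{lemma}

\begin{proof}
Let $X$ be a resolution of the Baily--Borel compactification. For
sufficiently divisible $a>0$ let $A$ be the pull-back to $X$ of the line
bundle of modular forms of weight $a$. As $K_X$ is big, $mK_X-A$ has a
non-zero section for some even $m>0$. Its pull-back to $\cD_{L_{2d}}$ is
holomorphic outside a set of codimension $2$, hence everywhere. It is
therefore $F\,(dZ)^m$ with $F$ modular of weight $19m-a$. Near a general
point of a $(-2)$-divisor, with suitable local equation $z_1=0$, the
quotient map factors through $z_1\mapsto z_1^2$. So $z_1^m$ divides $F$.
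\end{proof}

Let $t\in L^\vee$ with $t^2<0$, and put $L'=t^\perp\cap L$. If $F\ne0$
has weight $k$ for $\tO(L)$ and $\nu=\ord_tF$, then the
\emph{quasi-pullback}
\[
F'=\left.\frac{F(Z)}{(t,Z)^\nu}\right|_{\cD_{L'}}
\]
is a non-zero modular form of weight $k+\nu$ for $\tO(L')$, because the
elements of $\tO(L')$ extend to elements of $\tO(L)$ fixing $t$. If the
orthogonal projection $b'$ of $b$ to $L'\otimes\QQ$ has negative square,
then $(b,Z)$ is coprime to $(t,Z)$ and restricts to $(b',Z)$. Hence
\begin{equation}\label{order}
\ord_{b'}F'\ge\ord_bF .
\end{equation}

Finally we recall Eichler's criterion \cite[\S10]{E}. If $L$ contains
$2U$, then two primitive vectors of $L^\vee$ with the same square and
the same class modulo $L$ are equivalent under $\tO(L)$.

\section{Quasi-pullbacks of the Borcherds form}\label{pullbacks}

The Borcherds form $\Phi_{12}$ has weight $12$ for
$L_{2,26}=2U\oplus3E_8(-1)$, and its divisor is the sum of the
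$(-2)$-divisors with multiplicity one \cite{B}. Put
$L_0=2U\oplus2E_8(-1)$. We write $x\cdot y$ for the positive definite
product on $E_8$. A primitive vector $l\in E_8$ with $l\cdot l=2d$ gives
an embedding
\[
L_{2d}=L_0\oplus\ZZ l\subset L_0\oplus E_8(-1)=L_{2,26}.
\]
Let $N_l$ be the number of roots of $E_8$ orthogonal to $l$. Divide
$\Phi_{12}$ by $(r,Z)$ for each pair $\pm r$ of such roots and restrict
to $\cD_{L_{2d}}$. The result $F_l$ is a non-zero modular form of weight
$12+N_l/2$ and character $\det$ for $\tO(L_{2d})$ \cite{BKPS}, and it is
a cusp form if $N_l>0$ \cite{GHS}. So it defines a canonical form when
$N_l=14$.

We say that $v\in L_{2d}^\vee$ has \emph{type} $(a,g)$ if
$v=\beta+\frac a{2d}\,l$ with $\beta\in L_0$ primitive and
$\beta^2=2g-2$. Then $v$ is primitive in $L_{2d}^\vee$, and
$v^2=-\Delta/2d$ with $\Delta=a^2-4d(g-1)$.

\begin{lemma}\label{mult}
If $v$ has type $(a,g)$ and $\Delta>d$, then
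\[
\ord_vF_l=\#\{x\in E_8\mid x\cdot x=2g,\ x\cdot l=a\}.
\]
\end{lemma}

\begin{proof}
The order is the number of pairs $\pm r$ of roots of $L_{2,26}$ whose
projection to $L_{2d}^\vee$ is a non-zero multiple of $v$. The
projection of a root has square at least $-2$, while $4v^2<-2$, so the
multiple is $\pm v$. The roots projecting to $v$ are the vectors
$\beta+x$ with $x$ as in the statement.
\end{proof}

We realise $E_8$ as the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$
with even coordinate sum. Up to signs and permutations, its roots have
the shapes $(1^2,0^6)$ and $\frac12(1^8)$, and its vectors of norm $4$
have the shapes $(2,0^7)$, $(1^4,0^4)$ and $\frac12(3,1^7)$. From this
one reads off the following table, in which $a_l$ is the largest product
of $l$ with a root.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|c|c|}
\hline
d&\multicolumn{1}{c|}{l}&N_l&a_l\\
\hline
46&(0,0,1,1,1,2,2,9)&12&11\\
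\hline
48&(0,1,1,1,2,2,2,9)&14&11\\
  &(0,0,0,1,1,2,3,9)&14&12\\
\hline
55&\tfrac12(1,1,3,3,3,5,5,19)&14&12\\
  &\tfrac12(-1,1,1,3,3,3,7,19)&14&13\\
\hline
56&(0,1,1,1,1,2,2,10)&14&12\\
  &\tfrac12(-1,1,1,1,3,5,7,19)&14&13\\
\hline
59&(0,0,0,1,2,2,3,10)&14&13\\
\hline
61&(0,0,1,2,2,2,3,10)&14&13\\
  &(0,0,0,1,1,2,4,10)&14&14\\
  &\tfrac12(1,1,1,1,3,3,5,21)&14&13\\
\hline
\end{array}
\]
For $d=48$ the tables of \cite{GHS} already contain two vectors with
$N_l=14$, but the resulting forms are not compared there.

\begin{proposition}\label{pencils}
If $d=48$, $55$ or $56$ then $\kappa(\cF_{2d})\ge1$.
\end{proposition}

\begin{proof}
Let $l$ and $l'$ be the two vectors in the table, with $a_l<a_{l'}$, and
let $v$ have type $(a_{l'},1)$. By Lemma~\ref{mult}, $F_{l'}$ vanishes
on $\cD_v$ and $F_l$ does not. So they give two linearly independent
canonical forms.
\end{proof}

\begin{proposition}\label{net}
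We have $\kappa(\cF_{122})\ge2$.
\end{proposition}

\begin{proof}
Let $F_1$, $F_2$, $F_3$ be the forms given by the three vectors for
$d=61$, in order. Choose a basis $\beta,\beta'$ of a primitive
sublattice of $L_0$ with $\beta^2=0$ and $\beta'^2=(\beta,\beta')=2$.
Let $v$ and $v'$ be the corresponding vectors of types $(14,1)$ and
$(21,2)$. By Lemma~\ref{mult} the orders of $(F_1,F_2,F_3)$ are
$(0,1,0)$ along $\cD_v$ and $(0,0,1)$ along $\cD_{v'}$.

The sublattice $\ZZ v+\ZZ v'$ is primitive in $L_{122}^\vee$, and
\[
(pv+qv')^2=-\tfrac1{122}\,(196p^2+100pq+197q^2).
\]
It is negative definite, and its only non-zero vectors of square at
least $-2$ are $\pm v$ and $\pm v'$. Hence $\cD_v$ and $\cD_{v'}$ meet,
and no other component of the divisor of any $F_i$ passes through a
general point of their intersection. At such a point $F_2/F_1$ and
$F_3/F_1$ are part of a system of local coordinates. They are therefore
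algebraically independent.
\end{proof}

\section{A non-uniruled component of the canonical divisor}
\label{fiftynine}

We use the following theorem of Demailly, Hacon and P\u aun
\cite[Theorem~1.7]{DHP}.

\begin{theorem}\label{dhp}
Let $X$ be a smooth projective variety and $S+B$ an effective
$\QQ$-divisor with simple normal crossing support, where
$S=\lfloor S+B\rfloor$ is prime. Assume that
\begin{itemize}
\item[\textup{(a)}] $K_X+S+B\sim_\QQ D'\ge0$ with
$S\subset\operatorname{Supp}D'\subset\operatorname{Supp}(S+B)$;
\item[\textup{(b)}] for every ample $\QQ$-divisor $A$, the stable base
locus of $K_X+S+B+A$ does not contain $S$.
\end{itemize}
Let $\pi\colon\widetilde X\to X$ be a log resolution with
$K_{\widetilde X}+\widetilde S+\widetilde B
=\pi^*(K_X+S+B)+\widetilde E$, where $\widetilde S$ is the strict
transform of $S$, the divisor $\widetilde B$ is effective with disjoint
components, and $\widetilde E$ is effective and exceptional. Suppose
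that $m(K_X+S+B)$ is Cartier and that $u$ is a section of its
restriction to $S$ with
\[
\operatorname{div}(\pi^*u)+m\widetilde E|_{\widetilde S}
\ge m\widetilde B|_{\widetilde S}.
\]
Then $u$ extends to $X$.
\end{theorem}

In \cite{DHP} the right-hand side is $m\Xi$ for a certain divisor
$\Xi\le\widetilde B|_{\widetilde S}$. The weaker statement above is
enough for us.

\begin{proposition}\label{moves}
Let $X$ be a smooth projective variety and $D\in|K_X|$. If a component
$S$ of $D$ has a smooth model with a non-zero canonical form, then
$\kappa(X)\ge1$.
\end{proposition}

\begin{proof}
After blowing up we may assume that $D$ has simple normal crossing
support. Put $B=\frac12(D_{\rm red}-S)$. Then (a) holds with $D'=D+S+B$.

For ample $A$, the big divisor $K_X+S+B+A$ is $\QQ$-linearly equivalent
to $K_X+B'$ for some klt pair $(X,B')$. By \cite{BCHM} a minimal model
program for this pair ends with a model on which the divisor is
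semiample. If $S$ were in the stable base locus, it would be contracted
by some step of the program, and so it would be uniruled \cite{Ka}. This
is impossible, since $S$ has a canonical form $\omega\ne0$. So (b)
holds.

Let $u$ be $\omega^{\otimes2}$, regarded as a section of $2(K_S+B|_S)$,
and let $\widetilde\omega$ be the canonical form on $\widetilde S$
induced by $\omega$. By adjunction
\[
\operatorname{div}(\pi^*u)+2\widetilde E|_{\widetilde S}
=2\operatorname{div}(\widetilde\omega)+2\widetilde B|_{\widetilde S}
\ge2\widetilde B|_{\widetilde S}.
\]
So $u$ extends, and $|2D'|$ has a member not containing $S$. Since $2D'$
itself contains $S$, we get $h^0(2D')\ge2$. As $D'\le2D$, it follows
that $h^0(4K_X)\ge2$.
\end{proof}

The component to which we apply this is also a divisor in $\cF_{92}$,
where a cusp form of weight $18$ is available.

\begin{lemma}\label{same}
Let $v\in L_{118}^\vee$ and $v'\in L_{92}^\vee$ both have type $(13,1)$.
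Then their orthogonal complements in $L_{118}$ and $L_{92}$ are
isometric. In each case the stabiliser of the hyperplane in
$\tO(L_{2d})$ acts on the complement $L'$ as the group $\tO(L')$.
\end{lemma}

\begin{proof}
Write the K3 lattice as $L_0\oplus U$, with $e,f$ the standard isotropic
basis of $U$. Put $h=e+df$ and $l=e-df$. Then $L_{2d}=h^\perp$, and
$\tO(L_{2d})$ consists of the isometries of the K3 lattice that fix $h$
and preserve $\cD_{L_{2d}}$. We have
$\beta+\frac{13}{2d}l-\frac{13}{2d}h=\beta-13f$. So $L'$ is the
orthogonal complement of the primitive sublattice
\[
N_d=\ZZ h+\ZZ(13f-\beta),\qquad\text{with Gram matrix }
\begin{pmatrix}2d&13\\13&0\end{pmatrix}.
\]
Subtracting the second basis vector from the first shows that
$N_{59}\cong N_{46}$. An even lattice of rank $2$ has only one primitive
embedding in the K3 lattice up to isometry \cite[Theorem~1.14.4]{N}.
This proves the first claim.

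The vectors $\pm(\beta+\frac{13}{2d}l)$ have different classes modulo
$L_{2d}$. Hence the stabiliser of the hyperplane consists of the
elements that fix $N_d$ pointwise. By \cite[Proposition~1.5.1]{N} their
restrictions to $L'$ form the group $\tO(L')$.
\end{proof}

\begin{proposition}\label{p59}
We have $\kappa(\cF_{118})\ge1$.
\end{proposition}

\begin{proof}
Take $v$, $v'$ and $L'$ as in Lemma~\ref{same}, and let $l$ and $l'$ be
the vectors in the table for $d=59$ and $d=46$. Let $S$ be the image of
$\cD_v$ in $\cF_{118}$. It is birational to
$\tO(L')\backslash\cD_{L'}$.

The ramification divisors of the quotient map are fixed by reflections
of $L_{118}$ \cite{GHS}. The reflection in $v$ does not preserve
$L_{118}$, because $2v/v^2=-\frac{236}{169}v$ is not in $L_{118}$. So
the quotient map is unramified at a general point of $\cD_v$. By
Lemma~\ref{mult} the form $F_l$ vanishes on $\cD_v$. Thus $S$ is a
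component of the divisor of the canonical form $F_l\,dZ$.

On the other hand $a_{l'}=11$, so $F_{l'}$ does not vanish identically
on $\cD_{v'}$. Its restriction is a non-zero cusp form of weight
$18=\dim S$ and character $\det$ for $\tO(L')$. By Freitag's criterion a
smooth model of $S$ has a non-zero canonical form, and
Proposition~\ref{moves} applies.
\end{proof}

Propositions~\ref{pencils}, \ref{net} and \ref{p59}, together with the
cases of general type in \cite{GHS}, prove Theorem~\ref{main}(i).

\section{Expansion along the modular curve $X_0(11)$}\label{curve}

Restriction to modular curves was used by Poor and Yuen \cite{PY} to
bound spaces of Siegel modular forms, and the modularity of a first
non-zero Taylor coefficient is familiar from \cite[\S3]{EZ}. The point
here is to find a curve for which the order of the Taylor coefficient
cancels from the valence formula.

Let $G$ be as in Theorem~\ref{graphintro}. Put $M=M_G$ and
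$L=U\oplus M$, with $e,f$ the standard basis of $U$, and let
$w=\sum r_i$. The hypotheses on $G$ give
\[
w^2=2(n+11)-2n=22,\qquad (w,r_i)>0\quad\text{for all }i.
\]
We call a vector $b\in L^\vee$ \emph{transversal} if
\[
b=x-e+cf,\qquad x\in M^\vee\setminus\QQ w,\quad c\in\ZZ,\quad
(x,w)^2<44c .
\]
Such a vector is primitive in $L^\vee$, and
$b^2=x^2-2c<(x,w)^2/22-2c<0$.

\begin{theorem}\label{valence}
Let $F$ be a non-zero modular form of weight $k$ for $\tO(L)$, vanishing
to order at least $m$ on every $(-2)$-divisor. Let $b_1,\dots,b_s$ be
transversal vectors with $b_i\not\equiv\pm b_j$ modulo $L$ for $i\ne j$.
Then
\[
k\ge(n+2)m+\sum_{i=1}^s\ord_{b_i}F .
\]
\end{theorem}

We regard $F$ as a function on the tube domain in $M\otimes\CC$ that
contains $iw$, by means of $Z\mapsto e-\frac12Z^2f+Z$. Write
$Z=\tau w+z$ with $(z,w)=0$. The locus $z=0$ is the upper half plane
$\HH$, and it is the domain of $T=U\oplus\ZZ w$. Let $F_\mu(\tau,z)$ be
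the first non-zero homogeneous term in the Taylor expansion of $F$ in
$z$, and let $\mu$ be its degree. Fix $z_0$ such that
\[
\phi(\tau)=F_\mu(\tau,z_0)
\]
is not identically zero.

The vector $\frac a{22}w-\alpha e+cf$ of $T^\vee$ defines the function
$11\alpha\tau^2+a\tau+c$ on $\HH$. We identify it with the binary
quadratic form $[11\alpha,a,c]$. Its square is the discriminant of this
form divided by $22$. The group $\Gamma_0(11)$ acts on these forms
preserving $a$ modulo $22$, so it acts through $\tO(T)$. The reflection
$\sigma=\sigma_{e-f}$ interchanges $e$ and $f$, and acts on $\HH$ as the
Fricke involution $\tau\mapsto-1/(11\tau)$.

We extend elements of $\tO(T)$ to $L$ by the identity on $T^\perp$. On
the affine cone, $F_\mu$ is a function of a point of $T\otimes\CC$ and
of $z$. It is invariant under $\tO(T)$ acting on the first argument, and
homogeneous of degree $-k-\mu$ in that argument. Hence $\phi$ transforms
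as an elliptic modular form of weight $2(k+\mu)$ under $\Gamma_0(11)$,
and it is an eigenfunction of the Fricke involution.

\begin{lemma}\label{cusp}
The function $\phi$ vanishes to order at least $nm+\mu$ at each of the
two cusps of $X_0(11)$.
\end{lemma}

\begin{proof}
The Fricke involution interchanges the cusps, so we need only consider
$i\infty$. By the Koecher principle
\[
F(Z)=\sum_{\lambda}c(\lambda)\exp(2\pi i(\lambda,Z)),
\]
where $\lambda\in M^\vee$ runs through the closed positive cone. Let $N$
be the least value of $(\lambda,w)$ with $c(\lambda)\ne0$. It is
attained by finitely many $\lambda$, and $\phi$ vanishes to order at
least $N$.

Take one such $\lambda$ and a vertex $r$, and put $p=(\lambda,r)$. Since
$(r,w)>0$ we have $c(\lambda+jr)=0$ for $j<0$. The form $F$ is invariant
under $\sigma_r$, and $\sigma_r(\lambda+jr)=\lambda+(p-j)r$. So
$c(\lambda+jr)=0$ also for $j>p$. Thus
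$Q(\xi)=\sum_jc(\lambda+jr)\xi^j$ is a non-zero polynomial of degree at
most $p$. As $r$ has a neighbour in $G$, we have
$M^\vee\cap\QQ r=\ZZ r$. The vectors $\lambda+jr$ are therefore all the
indices that have the same restriction to $r^\perp$ as $\lambda$. The
vanishing of $F$ along $(r,Z)=0$ now implies that $(1-\xi)^m$ divides
$Q$. Hence $(\lambda,r)\ge m$.

Let $r_j^*$ be the basis of $M^\vee$ dual to the vertices, and put
$X_j=\exp(2\pi i(r_j^*,Z))$. The terms of $F$ with $(\lambda,w)=N$ form
a polynomial
\[
P=\sum_{(\lambda,w)=N}c(\lambda)\prod_jX_j^{(\lambda,r_j)}.
\]
It is homogeneous of degree $N$ because $w=\sum r_j$, and we have just
seen that it is divisible by $\prod_jX_j^m$. So its multiplicity at
$(1,\dots,1)$ is at most $N-nm$. But $P$ is a term of the Fourier
expansion of $F$ in $\tau$, so it vanishes to order at least $\mu$ along
$z=0$. Therefore $\mu\le N-nm$.
\end{proof}

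\begin{lemma}\label{interior}
The function $\phi$ has at least $4m+2\sum_i\ord_{b_i}F$ zeros on
$\Gamma_0(11)\backslash\HH$, counted with multiplicity.
\end{lemma}

\begin{proof}
Suppose that the projection of $b\in L^\vee$ to $T^\vee$ is a definite
binary form. Then $\cD_b$ meets $\HH$ transversally in one point
$\tau_0$. Near that point $F$ is divisible by the product of the factors
$(b,Z)^{\ord_bF}$ over any finite set of distinct such hyperplanes
through $\tau_0$. So $\phi$ vanishes at $\tau_0$ to at least the sum of
these orders. It is therefore enough to exhibit suitable hyperplanes in
distinct $\Gamma_0(11)$-orbits.

The positive definite forms
\[
[11,0,1],\quad[22,22,6],\quad[33,22,4],\quad[33,-22,4]
\]
have discriminant $-44$ and are roots of $T$. Their reduced forms are
$[1,0,11]$, $[2,2,6]$ and $[3,\mp2,4]$, so they give four distinct
orbits. These contribute $4m$.

A transversal vector $b$ projects to the positive definite form
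$[11,(x,w),c]$, and $\sigma b$ projects to the negative definite form
$[-11c,(x,w),-1]$. Both have the same non-zero component in
$T^\perp\otimes\QQ$, so their hyperplanes are in none of the four orbits
above. If $g\sigma b=\pm b$ with $g\in\Gamma_0(11)$, that component
forces the sign to be $+$. This is impossible, because $g$ cannot take a
negative definite form to a positive definite one. Finally,
$\Gamma_0(11)$ and $\sigma$ act trivially on $L^\vee/L$, so different
$b_i$ give different orbits. Thus the vectors $b_i$ and $\sigma b_i$
give $2s$ further orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valence}]
The group $\Gamma_0(11)$ has index $12$ in $\mathrm{SL}_2(\ZZ)$ and no
elliptic points. So $\phi$ has exactly $2(k+\mu)$ zeros on $X_0(11)$. By
Lemmas~\ref{cusp} and \ref{interior},
\[
2(k+\mu)\ge2(nm+\mu)+4m+2\sum_i\ord_{b_i}F. \qedhere
\]
\end{proof}

Theorem~\ref{graphintro} is the case $s=0$.

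\section{Application: K3 surfaces of degree $106$}\label{fiftythree}

We shall embed a lattice $U\oplus M_G$ of signature $(2,17)$ in
$L_{106}$. Passing to it takes two quasi-pullbacks, each of which may
raise the weight. Each increase will be cancelled by a transversal
vector.

Let $G$ have vertices $r_0,\dots,r_{16}$. Its edges are those of the
$12$-cycle $r_0r_1\cdots r_{11}$, the edge $r_{15}r_{16}$, and those
joining
\[
\begin{array}{ll}
r_0\ \text{ to }\ r_4,\,r_8,\,r_{15};&
r_{12}\ \text{ to }\ r_1,\,r_5,\,r_9,\,r_{16};\\[2pt]
r_{13}\ \text{ to }\ r_2,\,r_6,\,r_{10},\,r_{15};\qquad&
r_{14}\ \text{ to }\ r_3,\,r_7,\,r_{11},\,r_{16}.
\end{array}
\]
There are $28=17+11$ edges, and every vertex has valency at least $3$.
As before we put $M=M_G$ and $L=U\oplus M$.

\begin{lemma}\label{lattice}
The lattice $M$ has signature $(1,16)$ and determinant $312$, and it
contains a hyperbolic plane.
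\end{lemma}

\begin{proof}
The vertices other than $r_0,r_{12},r_{13},r_{14}$ span
$A_{11}(-1)\oplus A_2(-1)$, which has determinant $-36$. The projections
of these four vertices to its orthogonal complement have Gram matrix
\[
\frac1{12}\begin{pmatrix}
152&136&140&136\\
136&107&118&113\\
140&118&116&118\\
136&113&118&107
\end{pmatrix}.
\]
The leading principal minors of the integral matrix are $152$, $-2232$,
$20880$ and $-179712$. So it has signature $(1,3)$, and
$\det M=36\cdot179712/12^4=312$. The vector $r_1+\dots+r_5+r_{12}$ is
isotropic and has product $1$ with $r_6$, which gives the hyperbolic
plane.
\end{proof}

We need three vectors of $M^\vee$, namely $\gamma=r_5^*$ and
$x_i=\sum_{j\in I_i}r_j^*$, where
\[
I_1=\{0,1,3,5,7,8,10,12,13,14,15\},\qquad
I_2=\{0,1,3,5,7,9,11,13,16\}.
\]
Their coordinates in the basis $r_j$ are given below. Each row is
checked by taking its products with the vertices.
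\[
\begin{array}{|r|rrrrrrrrr|}
\hline
j&0&1&2&3&4&5&6&7&8\\
\hline
312\gamma&111&-20&26&18&-125&-379&-144&37&83\\
39x_1&33&19&26&18&31&11&12&-2&5\\
52x_2&27&12&26&10&23&9&24&9&23\\
\hline\hline
j&9&10&11&12&13&14&15&16&\\
\hline
312\gamma&18&130&188&-177&54&135&96&27&\\
39x_1&18&13&32&18&15&18&18&27&\\
52x_2&10&26&12&23&30&23&36&15&\\
\hline
\end{array}
\]
The table shows that $\gamma$ has order $312$ in $M^\vee/M$, and that
\[
\gamma^2=-\tfrac{379}{312},\qquad x_1^2=\tfrac{166}{39},\qquad
x_2^2=\tfrac{67}{26},\qquad
x_1\equiv8\gamma,\quad x_2\equiv-66\gamma\pmod M .
\]
Since $(x_1,w)=11$ and $(x_2,w)=9$, the vectors
\[
b_1=x_1-e+3f,\qquad b_2=x_2-e+2f
\]
are transversal, and $b_1\not\equiv\pm b_2$ modulo $L$. Their squares
are $-\frac{68}{39}$ and $-\frac{37}{26}$.

Adjoin to $L\otimes\QQ$ two vectors $s_1,s_2$, orthogonal to $L$, with
Gram matrix
\[
-\frac1{312}\begin{pmatrix}176&40\\40&197\end{pmatrix}.
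\]
Put $u_1=160\gamma+s_1$ and $u_2=47\gamma+s_2$, and define
\[
L^{(0)}=L,\qquad L^{(1)}=L+\ZZ u_1,\qquad L^{(2)}=L+\ZZ u_1+\ZZ u_2 .
\]
These are even lattices, since $u_1^2=-31098$, $u_2^2=-2684$ and
$(u_1,u_2)=-9135$. They all contain $2U$. Let $s_1^*,s_2^*$ be the basis
of $\QQ s_1+\QQ s_2$ dual to $s_1,s_2$.

\begin{lemma}\label{is106}
The lattice $L^{(2)}$ is isometric to $L_{106}$.
\end{lemma}

\begin{proof}
It has signature $(2,19)$, and its discriminant group has order
$(176\cdot197-40^2)/312=106$. The vector $s_1^*$ lies in the dual
lattice, and
\[
(s_1^*)^2=-\frac{197}{106}\equiv-\frac{41^2}{106}\pmod{2\ZZ}.
\]
So $s_1^*$ generates the discriminant group, and the discriminant form
is that of $\langle-106\rangle$. The claim follows from
\cite[Corollary~1.13.3]{N}.
\end{proof}

Put $t_1=s_1/s_1^2$ and $t_2=s_2^*$. Then $t_i$ is orthogonal to
$L^{(i-1)}$ and $(t_i,u_i)=1$. So $t_i$ is a primitive vector of the
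dual of $L^{(i)}$, and its orthogonal complement in $L^{(i)}$ is
$L^{(i-1)}$.

\begin{lemma}\label{branch}
For $i=1,2$ the $\tO(L^{(i)})$-orbit of $t_i$ contains a vector $t_i'$
whose orthogonal projection to $L\otimes\QQ$ is $b_i$.
\end{lemma}

\begin{proof}
Put $y_1=b_1+2s_1$ and $y_2=b_2+2s_2-s_1$. Modulo $L$ these are
congruent to $2u_1$ and $2u_2-u_1$, so $y_i\in L^{(i)}$. We have
$(t_i,y_i)=2$ and
\[
y_1^2=-\tfrac{68}{39}-\tfrac{88}{39}=-4,\qquad
y_2^2=-\tfrac{37}{26}-\tfrac{67}{26}=-4 .
\]
Hence $t_i'=t_i+y_i$ has the same square as $t_i$ and the same class
modulo $L^{(i)}$. It is primitive in the dual lattice because
$(t_i',f)=-1$. By Eichler's criterion it lies in the orbit of $t_i$, and
its projection is $b_i$.
\end{proof}

\begin{theorem}\label{slope}
If a non-zero modular form $F$ of weight $k$ for $\tO(L_{106})$ vanishes
to order at least $m$ on every $(-2)$-divisor, then $k\ge19m$.
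\end{theorem}

\begin{proof}
Identify $L_{106}$ with $L^{(2)}$. Let $\nu_2=\ord_{t_2}F$, and let $F'$
be the quasi-pullback of $F$ to $L^{(1)}$. Let $\nu_1=\ord_{t_1}F'$, and
let $F''$ be the quasi-pullback of $F'$ to $L$. Then $F''$ is a non-zero
modular form of weight $k+\nu_1+\nu_2$ for $\tO(L)$.

By Lemma~\ref{branch} we have $\ord_{t_2'}F=\nu_2$ and
$\ord_{t_1'}F'=\nu_1$. It follows from (\ref{order}) that
$\ord_{b_i}F''\ge\nu_i$ for $i=1,2$, and that $\ord_rF''\ge m$ for every
root $r$ of $L$. Theorem~\ref{valence}, with $n=17$, now gives
\[
k+\nu_1+\nu_2\ge19m+\nu_1+\nu_2. \qedhere
\]
\end{proof}

By Theorem~\ref{slope} and Lemma~\ref{criterion} the space $\cF_{106}$
is not of general type. Its Kodaira dimension is non-negative by
\cite{Ko} and \cite{GHS}. This completes the proof of
Theorem~\ref{main}.

\end{document}
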